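\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The exact range of multiple front standing waves in the FitzHugh--Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}: For the FitzHugh--Nagumo equations with a balanced potential, Chen and S\'er\'e constructed standing waves with many fronts under two hypotheses: the equilibria are saddle-foci, and the activator diffuses fast enough to make the action positive. We remove the second hypothesis and show that the first is necessary for waves made of widely separated fronts. The main step is to prove that a nondegenerate standing front exists for every diffusion coefficient. It coincides with the minimizing front used by Chen and S\'er\'e, who left its nondegeneracy open. The multi-front waves are then locally unique and nondegenerate, their Morse indices can be computed, and their stability holds with an exponential rate. The proofs rest on a reduction of the zero energy level to a first-order system for a planar curve and an angle.
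\end{quote}

\section{Introduction}

We consider the FitzHugh--Nagumo system
\begin{equation}\label{FN}
u_t-du_{xx}=f(u)-v,\qquad \tau v_t-v_{xx}=u-\gamma v,
\end{equation}
where $f(u)=u(u-\beta)(1-u)$ and $d,\tau>0$. Throughout the paper
\[
0<\beta<1/2,\qquad \gamma=9/(2\beta^2-5\beta+2).
\]
The stable equilibria $(u_-,v_-)=(0,0)$ and $(u_+,v_+)=\frac23(1+\beta)(1,\gamma^{-1})$ are then exchanged by a symmetry of center $(u_+/2,v_+/2)$. A standing wave is a nonconstant stationary solution tending to one of these equilibria at each end. Standing waves are critical points of the action
\begin{multline}\label{J}
J(u)=\int_\R\Big\{\frac12\Big[\Big(d-\frac1{\gamma^2}\Big)u'^2+\Big(v'-\frac{u'}\gamma\Big)^2+\gamma\Big(v-\frac u\gamma\Big)^2\Big]\\+\frac14u^2(u-u_+)^2\Big\}dx,
\end{multline}
in which $v$ is the bounded solution of $-v''+\gamma v=u$; see \cite{CKM} and \cite[Section 2]{CS}. A standing wave is \emph{nondegenerate} if the kernel of $J''(u)$ in $H^1(\R)$ is spanned by $u'$. Equivalently, the stable and unstable manifolds of the stationary system meet transversally along it, within their energy level. The equilibria are saddle-foci of that system, with eigenvalues $\pm\lambda\pm i\omega$, exactly when
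\begin{equation}\label{SF}
\big|\gamma\sqrt d-\sqrt{1+\beta\gamma}\,\big|<1 .
\end{equation}
Otherwise the eigenvalues are real (see the Appendix).

Standing fronts were found in some parameter regions by Klaasen and Troy \cite{KT}, and singular perturbation methods apply when $d$ is small \cite{NMIF}. For $d>\gamma^{-2}$, Chen, Kung and Morita \cite{CKM} obtained a front by minimizing $J$. In a smaller range they proved monotonicity and uniqueness by the maximum principle. The closest work to ours is that of Chen and S\'er\'e \cite{CS}. Assuming both \eqref{SF} and $d>\gamma^{-2}$, they glued copies of the minimizing front and its mirror image into waves with any number of fronts. They proved that these waves are asymptotically stable if $\tau<\gamma^2$, and they found unstable waves with two fronts. Their method, descended from \cite{BS}, replaces transversality, which they leave open, by the weaker property that critical points are isolated.

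The hypothesis $d>\gamma^{-2}$ cuts off part of the range \eqref{SF} whenever $\beta<2-\sqrt3$. For some of the excluded parameters $J$ is unbounded from below (see the Appendix), so no minimizing front exists. Our first result supplies a front for all parameters and settles the transversality question.

\begin{thm}\label{T1}
For every $d>0$ there is a standing front $(u^*,v^*)$ from $(u_-,v_-)$ to $(u_+,v_+)$ such that:
\begin{itemize}
\item[(i)] $u^*-u_+/2$ and $v^*-v_+/2$ are odd, and $u^*>u_+/2$ on $(0,\infty)$;
\item[(ii)] it is nondegenerate, and $J''(u^*)\ge0$.
\end{itemize}
If $d\ge\gamma^{-2}$, it is the only such front satisfying (i). If $d>\gamma^{-2}$, the minimizers of $J$ among functions joining $u_-$ to $u_+$ are exactly the translates of $u^*$.
\end{thm}

\begin{defn}
A \emph{$\sigma$-chain} with spacings $X_1,\dots,X_N$ is a standing wave for which there are points $Z_0<\dots<Z_N$ with $Z_i-Z_{i-1}=X_i$, $u(Z_i)=u_+/2$ and
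\[
\big\|(u,v)(Z_i+\cdot)-(u^*,v^*)((-1)^i\,\cdot)\big\|_{H^1(-X_i/2,\,X_{i+1}/2)}<\sigma
\]
for $0\le i\le N$. Here $N\geq1$ and $X_0=X_{N+1}=\infty$.
\end{defn}

The main result says that chains with large spacings exist if and only if \eqref{SF} holds.

\begin{thm}\label{T2}
(a) Assume \eqref{SF}. There is $X_*\in\R$ and, for each small $\sigma>0$, a number $\Delta_\sigma$ with the following property. For every $N\ge1$ and all integers $n_1,\dots,n_N\ge\Delta_\sigma$ there is a $\sigma$-chain, unique up to translation, with
\[
|X_i-X_*-\pi n_i/\omega|<\sigma\qquad(1\le i\le N).
\]
It is nondegenerate, and its Morse index for $J$ is the number of odd $n_i$.

(b) If \eqref{SF} fails, there are $\sigma,\Delta>0$ such that no $\sigma$-chain has $X_1\ge\Delta$.
\end{thm}

For $d>\gamma^{-2}$ and all $n_i$ even, the existence statement in (a) is the main theorem of \cite{CS}.

\begin{thm}\label{T3}
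Let $(\hat u,\hat v)$ be the front of Theorem \ref{T1}, or a chain of Theorem \ref{T2}(a) with all $n_i$ even, and let $\tau\le\gamma^2$. There are $c,C>0$ such that every solution of \eqref{FN} starting close enough to $(\hat u,\hat v)$ in $H^1\times H^1$ satisfies, for some $x_0\in\R$,
\[
\|(u,v)(\cdot,t)-(\hat u,\hat v)(\cdot-x_0)\|_{H^1}\le Ce^{-ct}\qquad(t\ge0).
\]
For a chain with some $n_i$ odd, the linearization of \eqref{FN} has a positive eigenvalue for every $\tau>0$.
\end{thm}

We do not determine the optimal bound on $\tau$ in Theorem \ref{T3}.

The new ingredient is Lemma \ref{angle}. In the variables $(u,v')$ the stationary problem has a Lagrangian with positive kinetic energy, and at zero energy the direction of motion obeys a simple scalar equation. This makes the front accessible to one-parameter shooting, in the spirit of Peletier and Troy \cite{PT}. Nondegeneracy then follows from an invariant rectangle for a Riccati system. For the extended Fisher--Kolmogorov equation with real eigenvalues, transversality was proved by van den Berg \cite{vdB} with different tools. Once transversality is known, the gluing follows the mechanism discovered by Devaney \cite{D}. We carry it out variationally in order to read off the Morse index; compare \cite{Sa}.

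\section{Preliminaries}

Put
\[
\eps=\gamma\sqrt d,\qquad \kappa=\sqrt{1+\beta\gamma}>1,\qquad \theta=\tau/\gamma^2,
\]
and $h=h(u)=\frac\kappa2(1-u^2)$, $W=\frac12h^2$. From now on we use the normalized variables of the Appendix, in which \eqref{FN} reads
\begin{equation}\label{PDE}
u_t=\eps^2u_{xx}-W'(u)+u-v,\qquad \theta v_t=v_{xx}+u-v .
\end{equation}
The equilibria are $\pm(1,1)$, and \eqref{SF} becomes $|\kappa-\eps|<1$.

Let $w=v'$ and $\zeta=(\eps u,w)$. Stationary solutions of \eqref{PDE} correspond, through $v=u+w'$, to solutions of
\begin{equation}\label{EL}
\eps^2u''=w'-\kappa uh,\qquad w''=w-u'.
\end{equation}
These are the Euler--Lagrange equations of
\[
L=\tfrac12|\zeta'|^2+\tfrac12(h^2+w^2)-wu' .
\]
The energy $H=\frac12(|\zeta'|^2-h^2-w^2)$ is conserved, and it vanishes on standing waves. The Lagrangian is invariant under the reflections
\begin{equation}\label{sym}
(u,w)(x)\mapsto(-u,w)(-x),\qquad (u,w)(x)\mapsto(u,-w)(-x).
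\end{equation}
For fixed $u$, the integral $\int L$ is strictly convex in $w$ and is minimal at $w=v'$, where $-v''+v=u$. Comparing with \eqref{J} we get $J(u)=\min_w\int L$, up to a positive factor which we drop. The second variation of $\int L$ is
\[
Q(\xi)=\int\Big\{|\xi'|^2-\frac2\eps\xi_2\xi_1'+\frac{W''(u)}{\eps^2}\xi_1^2+\xi_2^2\Big\}dx,
\]
and $J''(u)[\phi,\phi]=\min_{\xi_2}Q(\eps\phi,\xi_2)$. Hence $Q$ and $J''(u)$ have the same index and nullity.

We write $P=\eps u'$, $y=w'$, $K=\kappa u$ and $k=K/\eps$. For an angle $\chi$ we write $S=\sin\chi$, $C=\cos\chi$ and $T=\tan\chi$.

\begin{lem}\label{angle}
Along a nonconstant solution of \eqref{EL} with $H=0$ there is a smooth function $\chi$ such that
\begin{equation}\label{3D}
\eps u'=hC+wS,\qquad w'=hS-wC,\qquad \eps\chi'=(\kappa u+\eps)S-1 .
\end{equation}
Conversely, every solution of \eqref{3D} gives a solution of \eqref{EL} with $H=0$.
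\end{lem}

\begin{proof}
If $H=0$ and $h=w=0$ at some point, the solution is constant. So we can define $\chi$ by $P+iy=e^{i\chi}(h-iw)$, which is the first two equations. Differentiating gives
\[
(P+iy)'=i\chi'(P+iy)-e^{i\chi}(kP+iy),
\]
while \eqref{EL} is equivalent to
\[
(P+iy)'=-i\eps^{-1}(P+iy)-kh+iw .
\]
Since $h=PC+yS$ and $w=PS-yC$, we have
\[
e^{i\chi}(kP+iy)-kh+iw=i(k+1)S(P+iy).
\]
Thus \eqref{EL} is equivalent to $\big(\chi'+\eps^{-1}-(k+1)S\big)(P+iy)=0$.
\end{proof}

For $u\ge0$ put $Y=(u-1)\sqrt{\eps\kappa(u+2)/3}$. Then $Y\,dY/du=-\eps h$, and \eqref{3D} gives
\begin{equation}\label{Lyap}
(Y^2+w^2)'=-2C(h^2+w^2).
\end{equation}
Moreover $h=-\nu Y$, where $\nu>0$ and
\begin{equation}\label{nu}
\nu^2=\frac{3\kappa(1+u)^2}{4\eps(u+2)}\ge\frac{\kappa(1+2u)}{3\eps}.
\end{equation}
The next lemma quantifies the damping expressed by \eqref{Lyap}.

\begin{lem}\label{damp}
Let $0<\alpha<\pi/2$ and $r=e^{-\alpha\cot\alpha}$. Suppose that a solution of \eqref{3D} satisfies $u\ge0$, $0<\chi<\pi/2$ and $\nu\cot\chi\ge2\cos\alpha$ on an interval, and that $(Y,w)=(Y_0,0)$ at its left end, with $Y_0>0$. Then $w\ge-rY_0$ and $Y\ge-r^2Y_0$ on that interval.
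\end{lem}

\begin{proof}
Let $c=2\cos\alpha$. In the new variable $s$ with $ds=\nu S\,dx$,
\[
\dot Y=w-c_1Y,\qquad \dot w=-Y-c_2w,
\]
where $c_1=\nu\cot\chi\ge c$ and $c_2=\nu^{-1}\cot\chi>0$. Let $\Gamma$ be the following arc of the system with $c_1=c$ and $c_2=0$:
\[
(Y,w)=\frac{Y_0e^{-s\cos\alpha}}{\sin\alpha}\big(\sin(\alpha-s\sin\alpha),\,-\sin(s\sin\alpha)\big),\quad 0\le s\sin\alpha\le2\alpha .
\]
Its lowest point is $(0,-rY_0)$, and it ends at its leftmost point $-r^2Y_0(1,c)$. On it $w\le0$ and $w-cY\le0$.

Close $\Gamma$ up with the vertical segment to $(-r^2Y_0,0)$, the upper half circle of radius $r^2Y_0$ about the origin, and the segment from $(r^2Y_0,0)$ to $(Y_0,0)$. On $\Gamma$, the product of our vector field with the inner normal $(-Y,cY-w)$ is
\[
(c_1-c)Y^2+c_2w(w-cY)\ge0 .
\]
On the other three pieces we have, respectively, $\dot Y\ge0$, $Y\dot Y+w\dot w<0$ and $\dot w<0$. The enclosed region is therefore forward invariant.
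\end{proof}

\section{The basic front}

An odd solution has $u(0)=y(0)=0$. We therefore solve \eqref{3D} with
\begin{equation}\label{IC}
u(0)=0,\qquad w(0)=\tfrac\kappa2\tan\chi_0,\qquad \chi(0)=\chi_0\in(0,\pi/2).
\end{equation}
The first reflection in \eqref{sym} extends the resulting solution of \eqref{EL} to $x<0$.

\begin{lem}\label{turn}
Suppose that $0<\chi<\pi/2$ on an interval starting at $0$, and let $x_*$ be the first zero of $w$ in it, if there is one. Before $x_*$, we have $u'>0$ wherever $0\le u\le1$, and $\kappa(u-1)\le\sqrt3-1$ at each local maximum of $u$. If $x_*$ exists, then
\[
0<\kappa(u(x_*)-1)\le\min\{\eps,\sqrt3-1\}.
\]
\end{lem}

\begin{proof}
The first claim is read from \eqref{3D}. Before $x_*$ we have $v=\int_0^xw>0$. At a local maximum $u>1$ and $0\ge\eps^2u''=v-u-\kappa uh$. So $\kappa^2(u^2-1)<2$, and
\[
\kappa(u-1)<\sqrt{\kappa^2+2}-\kappa\le\sqrt3-1 .
\]

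At $x_*$ we have $hS=w'\le0$. Also $h\neq0$ there, because the line $u=1$, $w=0$ is invariant. Thus $u(x_*)>1$ and $u'(x_*)<0$, so $u(x_*)$ lies below a local maximum.

Finally, $P+w=hC+w(1+S)$ is positive at $0$ and negative at $x_*$. At its last zero before $x_*$ we have $w=-hC/(1+S)>0$, hence $h<0$ and $y=h$. At that point
\[
0\ge\eps(P+w)'=(1+\eps)y-\kappa uh=h(1+\eps-\kappa u),
\]
so $\kappa(u-1)\le1+\eps-\kappa<\eps$. From there to $x_*$ we have $P<-w\le0$, and $u$ decreases.
\end{proof}

Define $\delta$, $\bar u\in[\frac34,1)$, $\bar\chi\in(0,\frac\pi2)$ and $\bar T$ by
\[
\delta=\min\Big\{\eps,\frac34\Big\},\quad \bar u=1-\frac{\delta}{3\kappa},\quad \sin\bar\chi=\frac1{\kappa\bar u+\eps},\quad \bar T=\tan\bar\chi .
\]
Since $\kappa\bar u+\eps\ge1+2\eps/3$,
\begin{equation}\label{Tbar}
\eps\bar T^2\le\frac{3}{4(1+\eps/3)}\le\frac34 .
\end{equation}
Put $\Phi=(\kappa\min\{u,\bar u\}+\eps)S$. While $S\geq0$ we have $\eps\chi'\ge\Phi-1$, with equality if $u\le\bar u$.

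\begin{lem}\label{under}
Suppose that $\chi>0$ and $\Phi\le1$ on $[0,b]$. Then $\chi\le\max\{\chi_0,\bar\chi\}$, and $u'>0$ up to and including the first point $\bar x$ where $u=\bar u$. If $\bar x<b$, then on $(\bar x,b]$
\begin{equation}\label{tail}
u>\bar u,\qquad \chi\le\bar\chi,\qquad -w\bar T\le\delta/2 .
\end{equation}
\end{lem}

\begin{proof}
If $\bar\chi<\chi\le\pi/2$, then $u<\bar u$ and $\chi'\le0$. This gives the first bound. By Lemma \ref{turn} it remains to prove \eqref{tail} after $x_*$. As long as $u\ge\bar u$, \eqref{nu} and \eqref{Tbar} give
\[
\nu^2\cot^2\chi\ge\frac{\kappa-2\delta/9}{\eps\bar T^2}\ge\frac43\Big(1-\frac{2\delta}9\Big)\Big(1+\frac\delta3\Big)\ge\frac43 .
\]
So Lemma \ref{damp} applies with $\cos\alpha=1/\sqrt3$, for which
\[
r^2=\exp(-\sqrt2\arctan\sqrt2)<0.26 .
\]
Lemma \ref{turn} gives $Y_0^2\le\frac54\eps\delta^2/\kappa$, whereas $Y^2\ge\frac{11}{108}\eps\delta^2/\kappa$ at $u=\bar u$. Since $\frac54(0.26)^2<\frac{11}{108}$, $u$ cannot return to $\bar u$. Also
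\[
\bar T^2r^2Y_0^2\le\tfrac34\cdot0.26\cdot\tfrac54\,\delta^2<\delta^2/4 ,
\]
which gives the bound on $w$.
\end{proof}

Let $\mathcal I=\{\chi_0\in(0,\pi/2):\eps\sin\chi_0<1\}$. For $\chi_0\in\mathcal I$, follow the solution until $\chi=0$ or $\Phi=1$. Up to that point $u\geq0$, and the solution is bounded by \eqref{Lyap}. We say that $\chi_0\in\mathcal A$ if it stops with $\chi=0$, that $\chi_0\in\mathcal B$ if it stops with $\Phi=1$, and that $\chi_0\in\mathcal F$ if it never stops.

\begin{prop}\label{exist}
The sets $\mathcal A$ and $\mathcal B$ are open, and $\mathcal F$ is not empty. If $\chi_0\in\mathcal F$, then $0<u\le\sqrt3$ on $(0,\infty)$ and
\[
(u,w,\chi)\to(1,0,\chi_\infty),\qquad\sin\chi_\infty=1/(\kappa+\eps),
\]
with $(u,w)$ converging exponentially.
\end{prop}

\begin{proof}
Since $\eps\chi'=-1$ when $\chi=0$, the set $\mathcal A$ is open and contains all small $\chi_0$.

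Suppose the solution stops at $b$ with $\Phi(b)=1$. If $u(b)>\bar u$, then $\chi'(b)>0$. Otherwise $\chi'(b)=0$ and, by Lemma \ref{under}, $u'(b)>0$, so $\chi''(b)>0$. In both cases $\Phi>1$ just after $b$. Hence $\mathcal B$ is open.

We claim that $\mathcal B$ contains all $\chi_0$ near $\sup\mathcal I$. For $\eps>1$ this follows from the preceding argument with $b=0$, applied to $\chi_0=\sup\mathcal I$. For $\eps\le1$ we have $w(0)\to\infty$ as $\chi_0\to\pi/2$. Before $\bar x$, and before the solution stops, $\eps\chi'\ge-1$, $w'\ge-w$ and $\eps u'\ge wS$. If such $\chi_0$ were not in $\mathcal B$, we would get $\bar x\to0$ and $\chi(\bar x)\to\pi/2$, contrary to $\chi(\bar x)<\bar\chi$. This proves the claim. As $\mathcal I$ is connected, $\mathcal F\ne\emptyset$.

For $\chi_0\in\mathcal F$, $C$ has a positive lower bound, so \eqref{Lyap} gives the exponential convergence of $(u,w)$. The angle stays in $(0,\pi/2)$, so the third equation of \eqref{3D} forces $\chi\to\chi_\infty$. The bound $u\le\sqrt3$ follows from Lemma \ref{turn} before $x_*$ and from \eqref{Lyap} after it.
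\end{proof}

Each $\chi_0\in\mathcal F$ thus gives a front satisfying Theorem \ref{T1}(i).

\section{Nondegeneracy and uniqueness}

Fix $\chi_0\in\mathcal F$. For the variations $(\xi_1,\xi_2,\xi_3)$ of $(\eps u,w,\chi)$, the linearization of \eqref{3D} is
\begin{equation}\label{lin}
\begin{aligned}
\xi_1'&=-kC\xi_1+S\xi_2-y\xi_3,\\
\xi_2'&=-kS\xi_1-C\xi_2+P\xi_3,\\
\xi_3'&=\kappa\eps^{-2}S\xi_1+(k+1)C\xi_3 .
\end{aligned}
\end{equation}
We look for an invariant family of planes $\ell=0$, where $\ell=\xi_3+\eta_1\xi_1+\eta_2\xi_2$. With $\Theta=\eta_1y-\eta_2P$, all solutions of \eqref{lin} satisfy
\begin{equation}\label{ell}
\ell'=\big((k+1)C-\Theta\big)\ell
\end{equation}
provided that
\begin{equation}\label{Ric}
\begin{aligned}
-\eta_1'&=\kappa\eps^{-2}S(1-\eps u\eta_2)-\big((2k+1)C-\Theta\big)\eta_1,\\
-\eta_2'&=S\eta_1-\big((k+2)C-\Theta\big)\eta_2 .
\end{aligned}
\end{equation}

\begin{prop}\label{box}
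System \eqref{Ric} has a bounded solution on $[0,\infty)$ with $\eta_2\ge0$ and
\begin{equation}\label{flow}
\chi'+\eta_1P+\eta_2y=0 .
\end{equation}
\end{prop}

\begin{proof}
We first work on $[\bar x,\infty)$. There $p=\eps^2\eta_1/\kappa$ and $q=\eps u\eta_2$ must solve
\begin{align*}
-\eps p'&=\eps S(1-q)-p\Big[(2K+\eps)C-\frac\kappa\eps py+\frac{qP}u\Big],\\
-\eps q'&=KSp-q\Big[(K+2\eps)C-\frac\kappa\eps py+\frac{(1+q)P}u\Big].
\end{align*}
We claim that the rectangle $0\le p\le\bar p:=\frac23\eps\bar T$, $0\le q\le1$ is invariant as $x$ decreases. The sides $p=0$ and $q=0$ are immediate. For the other two we use $y=C(hT-w)$, $P=C(h+wT)$ and the following consequences of \eqref{Tbar} and \eqref{tail}:
\begin{gather*}
pT\le\frac12,\qquad -wT\le\frac\delta2,\qquad -\frac\kappa\eps pw\le\frac\kappa4,\\
h\le\frac\delta3\leq\frac\eps3,\qquad K\ge\kappa-\frac\delta3,\qquad u\geq\frac34 .
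\end{gather*}

\emph{The side $q=1$.} We need
\[
E:=pT\Big(K+\frac\kappa\eps h\Big)-\frac\kappa\eps pw-\frac2u(h+wT)<K+2\eps .
\]
If $u\le1$, then $E\le\frac K2+\frac\kappa6+\frac\kappa4+\frac43\delta$, so $K+2\eps-E\ge\frac\kappa{12}+\frac\delta2>0$. If $u\ge1$, put $z=|h|/(\eps u)$. Then
\[
E\le\tfrac12K(1-z)^++2\eps z+\tfrac\kappa4+\delta .
\]
The right side is affine for $z\in[0,1]$. It is less than $K+2\eps$ at $z=0$, and also at $z=1$, because $\frac\kappa4+\delta<\kappa\le K$. For $z\ge1$ we use $2\eps z=K-\kappa/u$ and $u\le\sqrt3$ to get $E<K+\delta$.

\emph{The side $p=\bar p$.} We need
\[
\frac{\eps T}{\bar p}(1-q)+\frac\kappa\eps\bar p\,(hT-w)-\frac qu(h+wT)<2K+\eps .
\]
The left side is affine in $q$, and its middle term is at most $\frac5{12}\kappa$. At $q=0$ it is at most $\frac32+\frac5{12}\kappa<2\kappa\le2K+\eps$. At $q=1$ it is at most $\frac5{12}\kappa+\frac K2+\frac23\delta<2K+\eps$. The claim is proved.

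Now solve backward from $p=q=0$ at $x=n$, and let $n\to\infty$ along a subsequence. This gives a solution in the rectangle on $[\bar x,\infty)$. The left side of \eqref{flow} is $\ell$ evaluated on the solution $(P,y,\chi')$ of \eqref{lin}. It is bounded, and the coefficient in \eqref{ell} has a positive limit at $+\infty$. So it vanishes, on any interval to which $\eta$ can be continued.

On $[0,\bar x]$ we have $P>0$ and $\eps\chi'=\Phi-1<0$. Eliminating $\eta_1$ by \eqref{flow} yields
\[
-\eta_2'=\frac{S|\chi'|}P-\Big((k+2)C+\frac{\chi'y}P\Big)\eta_2-\frac{P^2+y^2}P\,\eta_2^2 .
\]
As $x$ decreases, $\eta_2$ therefore stays nonnegative and cannot blow up. Hence $\eta$ extends to $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
On the plane $\ell=0$, \eqref{lin} reduces to $\xi'=M\xi$ for $\xi=(\xi_1,\xi_2)$, where
\[
M=\begin{pmatrix}-kC+y\eta_1&S+y\eta_2\\-kS-P\eta_1&-C-P\eta_2\end{pmatrix}.
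\]
The limit of $M$ at $+\infty$ has negative trace and determinant $\kappa/\eps>0$. So all solutions of $\xi'=M\xi$ decay exponentially. By Lemma \ref{angle} they are Jacobi fields, that is, solutions of the linearization of \eqref{EL}. By dimension they are all the Jacobi fields decaying at $+\infty$.

Write the integrand of $Q$ as $|\xi'|^2-2\xi'\cdot B\xi+\xi\cdot R\xi$, where $B\xi=(\xi_2/\eps,0)$ and $R$ is diagonal. By \eqref{flow}, the matrix $G=M-B$ is symmetric. The Jacobi equation $(\xi'-B\xi)'=R\xi-B^{\rm T}\xi'$ then gives $G'=R-M^{\rm T}M$. Thus, for an arbitrary function $\xi$, the integrand equals $|\xi'-M\xi|^2+(\xi\cdot G\xi)'$, and
\begin{equation}\label{half}
Q_{(0,\infty)}(\xi)=\int_0^\infty|\xi'-M\xi|^2dx-\xi(0)\cdot G(0)\xi(0).
\end{equation}
At $x=0$ we have $G_{11}=0$ and
\[
g_0:=-G_{22}(0)=(C+P\eta_2)(0)>0 .
\]
The negative half line contributes the same expression for $\tilde\xi(x)=(-\xi_1,\xi_2)(-x)$. The mixed boundary terms cancel, and we obtain
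\[
Q(\xi)=\int_0^\infty\big\{|\xi'-M\xi|^2+|\tilde\xi'-M\tilde\xi|^2\big\}dx+2g_0\,\xi_2(0)^2 .
\]
So $Q\ge0$. An element of its kernel has $\xi_2(0)=0$ and is determined by $\xi_1(0)$. The kernel is therefore spanned by $\zeta'$.
\end{proof}

\begin{lem}\label{single}
The set $\mathcal F$ is a single point.
\end{lem}

\begin{proof}
The equilibrium $(1,0,\chi_\infty)$ of \eqref{3D} is hyperbolic, and its unstable manifold lies on the line $u=1$, $w=0$. The upper branch crosses $\chi=\bar\chi$ and the lower branch crosses $\chi=0$.

For $\chi_0\in\mathcal F$, the plane $\ell=0$ is tangent to the stable manifold along the orbit. The form $\ell$ is positive on $(0,0,1)$, and on the tangent $(0,\frac\kappa2\sec^2\chi_0,1)$ to the curve \eqref{IC}. It keeps its sign by \eqref{ell}. Hence slightly larger initial angles follow the upper branch and lie in $\mathcal B$, while slightly smaller ones lie in $\mathcal A$.

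So $\mathcal F$ is discrete, and it is closed in $\mathcal I$. An interval between two consecutive points of $\mathcal F$ would be covered by the disjoint open sets $\mathcal A$ and $\mathcal B$ and would meet both. This is impossible.
\end{proof}

We denote the corresponding front by $(u^*,v^*)$.

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $\eps\ge1$, and take any odd front with $u>0$ on $(0,\infty)$. It solves \eqref{3D} with $|\chi_0|<\pi/2$. We show that $\chi_0\in\mathcal F$.

For $x>0$ we have $\kappa u+\eps>1$. So the intervals $[\pi/2,\pi]$ and $[-3\pi/2,-\pi]$ are forward invariant for $\chi$. If $\chi$ ever leaves $(0,\pi/2)$, it ends up in one of them. Then $C\le0$, and \eqref{Lyap} prevents convergence. Thus $0<\chi<\pi/2$ for $x\ge0$.

Next we show that $u\ge\bar u=1-1/(4\kappa)$ after $x_*$, if $x_*$ exists. Suppose that the minimum of $u$ on $[x_*,\infty)$ is $1-m/\kappa$ with $m>1/4$. Lemma \ref{turn} gives $Y_0^2\le2\eps/(3\kappa)$. At $u=1-m'/\kappa$ with $0\le m'\le1$ we have $Y^2\ge\eps m'^2(3-m')/(3\kappa)$. Taking $m'=1$ and using \eqref{Lyap}, we see that $m<1$.

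On $[x_*,\infty)$ we must have $S\le1/(\kappa-m+\eps)$, since otherwise $\chi$ would increase to $\pi/2$. As $\kappa,\eps\geq1$, \eqref{nu} gives
\begin{align*}
\nu^2\cot^2\chi&\ge\Big(1-\frac{2m}3\Big)\frac{(1-m+\eps)^2-1}\eps\\
&\ge\Big(1-\frac{2m}3\Big)(1-m)(3-m)\ge3(1-m)^2 .
\end{align*}
Apply Lemma \ref{damp} with $2\cos\alpha=\sqrt3(1-m)$. Since $r^4\le e^{-4\cos\alpha}$, we find
\[
\log\frac{m^2(3-m)}2+2\sqrt3\,(1-m)\le0 .
\]
The left side is concave in $m$, vanishes at $m=1$, and equals $\log\frac{11}{128}+\frac32\sqrt3>0.14$ at $m=\frac14$. This is a contradiction.

Consequently $\min\{u,\bar u\}$ is nondecreasing. If $\Phi\geq1$ at some point, then $\chi\ge\bar\chi$ from that point on. Since $u\to1$, $\chi$ would then reach $\pi/2$. Hence $\Phi<1$ throughout and $\chi_0\in\mathcal F$. Lemma \ref{single} gives the uniqueness.

Finally let $\eps>1$. A minimizer of $J$ exists by \cite{CKM}, and any minimizer gives a minimizer $(u,w)$ of $\int L$. Take a zero of $u$, and extend each half of $(u,w)$ by the first reflection in \eqref{sym}, centered at this zero. The actions of the two extensions have the minimum as their mean, so both extensions are minimizers and solve \eqref{EL}. By uniqueness for the Cauchy problem they coincide with $(u,w)$. Thus $u$ is odd about each of its zeros. It is not periodic, so it has exactly one zero. After a translation it satisfies (i), and so it equals $u^*$.
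\end{proof}

\section{Construction of multi-front waves}

In this section $|\kappa-\eps|<1$. We regard \eqref{EL} as a Hamiltonian system in $\R^4$, and write $z_+$ for its equilibrium with $u=1$. We use the normal form of Moser \cite{M}, in the symplectic version of R\"ussmann \cite{R}:

\emph{Near a saddle-focus of a real-analytic Hamiltonian with two degrees of freedom there are real-analytic coordinates $(a,b)\in\mathbb C^2$ in which $I=a\bar b$ is conserved and}
\[
a'=-\mu(I)a,\qquad b'=\overline{\mu(I)}\,b,\qquad H=\operatorname{Re}(c_0I)+O(|I|^2).
\]
\emph{Here $\mu$ and $H$ are real-analytic functions of $I$, $\mu(0)=\lambda+i\omega$ with $\lambda,\omega>0$, and $c_0\ne0$.}

Let $s_*=w^*(0)$, and let $\Pi_s$ be the plane $\{u=0,\ w=s\}$ in phase space. The decaying Jacobi fields of the front are the solutions of $\xi'=M\xi$, so the stable manifold of $z_+$ meets $\Pi_{s_*}$ transversally. Each $s$ near $s_*$ therefore gives a \emph{half front} on $[0,\infty)$ from $\Pi_s$ to $z_+$. Its action $A(s)$ satisfies $A'(s)=-w'(0)$. Hence
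\[
A'(s_*)=0,\qquad A''(s_*)=g_0>0 .
\]

\begin{lem}\label{bridge}
For $s,\tilde s$ near $s_*$ and $X$ large, there is a unique solution of \eqref{EL} on $[0,X]$ from $\Pi_s$ to $\Pi_{-\tilde s}$ that stays near $\zeta^*$ on $[0,X/2]$ and near its mirror image $(\eps u^*,-w^*)(X-\cdot)$ on $[X/2,X]$. We call it a \emph{bridge}. Its action $D(s,\tilde s,X)$ is smooth. As $X\to\infty$,
\begin{gather*}
\partial_sD=A'(s)+o(1),\qquad \partial_{\tilde s}D=A'(\tilde s)+o(1),\\
\partial_XD=-H=e^{-\lambda X}\big[\varrho\sin\omega(X-X_\infty)+o(1)\big].
\end{gather*}
Here $\varrho>0$ and $X_\infty$ are smooth functions of $(s,\tilde s)$, and the terms $o(1)$ tend to zero uniformly together with their first derivatives. Moreover $Q$ is positive definite on $H^1_0$ along bridges and half fronts.
\end{lem}

\begin{proof}
Fix $x_0$ so large that the front lies well inside Moser's chart for $x\ge x_0$. By transversality, the flow for time $x_0$ maps a small piece of $\Pi_s$ onto a graph $a=\mathsf a(s,b)$, with $\mathsf a(s_*,0)\ne0$. By \eqref{sym}, the backward flow maps a piece of $\Pi_{-\tilde s}$ onto a graph $b=\mathsf b(\tilde s,a)$, with $\mathsf b(s_*,0)\neq0$.

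Put $l=X-2x_0$, $b_0=b(x_0)$ and $a_1=a(X-x_0)$. The boundary value problem becomes
\[
a_1=e^{-\mu(I)l}\mathsf a(s,b_0),\qquad b_0=e^{-\overline{\mu(I)}l}\,\mathsf b(\tilde s,a_1),\qquad I=\mathsf a(s,b_0)\overline{b_0}.
\]
For $(a_1,b_0)$ in a small fixed ball, the right sides of the first two equations and their first derivatives are $O(e^{-\lambda l/2})$. The contraction principle gives a unique, smooth solution. For it, $a_1$, $b_0$, $I$ and their first derivatives in $(s,\tilde s,l)$ are $O(e^{-\lambda l/2})$. So $(\mu(I)-\mu(0))l\to0$ in $C^1$, and
\[
e^{\mu(0)l}I=e^{-(\mu(I)-\mu(0))l}\,\mathsf a(s,b_0)\overline{\mathsf b(\tilde s,a_1)}\longrightarrow\mathsf a(s,0)\overline{\mathsf b(\tilde s,0)}\ne0
\]
in $C^1$. This gives the expansion of $H$. The derivative $\partial_sD=-w'(0)$ is a smooth function of $(s,b_0)$ which equals $A'(s)$ at $b_0=0$. The derivative $\partial_{\tilde s}D$ is treated in the same way.

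By \eqref{half} and the exponential stability of $\xi'=M\xi$, the form $Q$ of the front is coercive on $H^1_0(0,\infty)$. This persists under uniformly small changes of $u$, which covers the half fronts. For a bridge, take $\rho_1^2+\rho_2^2=1$ with $\rho_1=0$ on $[2X/3,X]$, $\rho_2=0$ on $[0,X/3]$ and $\rho_j'=O(1/X)$. Then
\[
Q(\xi)=Q(\rho_1\xi)+Q(\rho_2\xi)-\int(\rho_1'^2+\rho_2'^2)|\xi|^2
\]
is coercive for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Given $Z_0<\dots<Z_N$ with large spacings $X_i$, and $s_0,\dots,s_N$ near $s_*$, join the points $\zeta(Z_i)=(0,(-1)^is_i)$ by bridges. Every second bridge is replaced by its image under $\zeta\mapsto-\zeta$. At the two ends attach half fronts, reflected as needed. The action of this broken solution is
\[
\mathcal S=A(s_0)+\sum_{i=1}^ND(s_{i-1},s_i,X_i)+A(s_N).
\]
At a critical point of $\mathcal S$ in $(s,X)$, every piece has zero energy and $w'$ is continuous. Then $u'$ is continuous too, since its two values at $Z_i$ have the same square and the same sign. So the critical points give standing waves. Conversely, \eqref{PDE} turns $H^1$ closeness of stationary solutions into $C^1$ closeness. Hence, for small $\sigma$, every $\sigma$-chain with large spacings arises in this way.

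By Lemma \ref{bridge}, the large solutions of $\partial_XD=0$ are
\[
X=X^{(n)}(s,\tilde s)=X_\infty(s,\tilde s)+\pi n/\omega+o(1)\qquad(n\to\infty),
\]
with the error small in $C^1$. At these points $\partial_X^2D$ has the sign of $(-1)^n$. Substitute $X_i=X^{(n_i)}(s_{i-1},s_i)$. The remaining equations are
\[
2A'(s_i)+e_i(s_{i-1},s_i,s_{i+1})=0\qquad(0\le i\le N),
\]
where $e_i\to0$ in $C^1$ as $\min_jn_j\to\infty$, uniformly in $i$ and $N$. Since $A''(s_*)>0$, the contraction principle in the maximum norm gives a unique solution in a small cube whose size is independent of $N$. Moreover $\max_i|s_i-s_*|\to0$ as $\min_jn_j\to\infty$. On each cell the wave then converges locally uniformly to the front or its mirror image. The exponential bounds on $a$ and $b$ upgrade this to convergence in $H^1$. This proves existence and uniqueness, with $X_*=X_\infty(s_*,s_*)$.

The Hessian in $s$, after elimination of the $X_i$, is diagonally dominant with positive diagonal. The $X$-block of the full Hessian is diagonal with signs $(-1)^{n_i}$. So the Hessian of $\mathcal S$ in $(s,X)$ is nondegenerate, and its index is the number of odd $n_i$.

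It remains to compare this Hessian with $Q$. By Lemma \ref{bridge}, $Q$ is positive definite on the functions vanishing at all the $Z_i$. Their $Q$-orthogonal complement consists of the broken Jacobi fields, which are determined by their values at the $Z_i$. Varying the parameters with constant velocities $(\dot Z_i,\dot s_i)$ produces the broken Jacobi field with
\[
\xi(Z_i)=(0,(-1)^i\dot s_i)-\dot Z_i\,\zeta'(Z_i).
\]
Since $u'(Z_i)\ne0$, each broken Jacobi field is obtained exactly once. On each piece, the second derivative of the action is $Q(\xi)$ on that piece plus the boundary terms
\[
\big[2\dot Z\,\mathsf p'\cdot\xi+\dot Z^2\,\mathsf p'\cdot\zeta'\big],\qquad \mathsf p=\partial L/\partial\zeta' .
\]
These cancel between adjacent pieces. Thus $Q$ has the index and nullity of the Hessian of $\mathcal S$ in the variables $(Z_i,s_i)$. The kernel of that Hessian consists of the translations only.
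\end{proof}

\section{The case of real eigenvalues}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Let $|\kappa-\eps|\ge1$, $\iota=\operatorname{sgn}(\kappa-\eps)$ and $\psi_0=\iota\pi/2$. Along a standing wave write $(w,-h)=\rho(\cos\varphi,\sin\varphi)$ with $\rho>0$, and put $\psi=2\varphi-\chi$. From \eqref{3D},
\[
\varphi'=k\cos\varphi\sin(\chi-\varphi)+\sin\varphi\cos(\chi-\varphi),
\]
and therefore
\[
\eps\psi'=1-(\kappa u-\eps)\sin\psi .
\]
For $u>0$, the sign of $u-1$ is that of $\sin\varphi$. With $g(\chi)=\iota\sin\frac{\chi+\psi_0}2$ we deduce:
\begin{itemize}
\item[(1)] $\psi$ crosses multiples of $\pi$ only upward;
\item[(2)] at $\psi=\psi_0+2\pi j$ we have $\eps\psi'\le-\iota\kappa(u-1)$, which is negative if $u>0$ and $(-1)^jg(\chi)>0$.
\end{itemize}

On the front, $\psi(0)=\chi_0-\pi\in(-\pi,-\pi/2)$ and $g(\chi)>0$. So $-\pi<\psi<\psi_0$ for all $x\ge0$. If $\iota=1$, then for large $x$ we have $\eps\psi'\ge1$ as long as $\psi\le0$. In both cases, for large $x$,
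\begin{equation}\label{in}
0<\chi<\tfrac\pi2,\qquad \psi_0-\tfrac\pi2<\psi<\psi_0,\qquad \iota(u-1)>0 .
\end{equation}
The second reflection in \eqref{sym} changes $(\chi,\psi)$ into $(\pi-\chi,\pi-\psi)$. So for large $-x$ the mirror image of the front satisfies, with the angles taken modulo $2\pi$,
\begin{equation}\label{out}
\tfrac\pi2<\chi<\pi,\qquad \psi_0<\psi<\psi_0+\tfrac\pi2,\qquad \iota(u-1)>0 .
\end{equation}

Fix a large $x_0$. If $\sigma$ is small and $X_1$ is large, a $\sigma$-chain satisfies \eqref{in} at $Z_0+x_0$, satisfies \eqref{out} at $Z_1-x_0$, and has $u>\bar u$ in between. On this interval $\kappa u+\eps>1$, so $\chi$ stays in $(-3\pi/2,\pi)$. The only zero of $g$ there is $-\psi_0$, which $\chi$ can cross in only one direction. Thus $g(\chi)$ changes sign at most once.

By (1) and \eqref{out}, $\psi$ must pass $\psi_0$. By (2), it can first reach this level only at a point where $g\le0$. Afterwards $g<0$, so by (2) again $\psi$ never reaches $\psi_0+2\pi$. At the right endpoint we therefore have $\psi\in(\psi_0,\psi_0+\pi/2)$ and $g<0$. If $\iota=1$, this means $\chi\in(-3\pi/2,-\pi)$ and $\varphi\in(-\pi/2,0)$. If $\iota=-1$, it means $\chi\in(\pi/2,\pi)$ and $\varphi\in(0,\pi/2)$. In both cases $\iota(u-1)<0$, contrary to \eqref{out}.
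\end{proof}

\section{Stable and unstable waves}

That nondegenerate local minimizers are spectrally stable for $\tau<\gamma^2$ is known; see \cite[Theorem 1.3]{CS}. We give a direct argument, which includes $\tau=\gamma^2$.

\begin{proof}[Proof of Theorem \ref{T3}]
The linearization of \eqref{PDE} at the wave is the sectorial operator
\[
\Lambda(\phi,\psi)=\big(\eps^2\phi''+(1-W''(\hat u))\phi-\psi,\ \theta^{-1}(\psi''-\psi+\phi)\big).
\]
It is a relatively compact perturbation of the operator in which $W''(\hat u)$ is replaced by $\kappa^2$. For the norm $(\|\phi\|^2_{L^2}+\theta\|\psi\|^2_{L^2})^{1/2}$, the latter has its numerical range in $\operatorname{Re}z\le-\min\{\kappa^2-1,\theta^{-1}\}<0$. To the right of this line, the spectrum of $\Lambda$ consists of isolated eigenvalues of finite multiplicity. A number $z$ with $\operatorname{Re}z\ge0$ is an eigenvalue if and only if
\[
\mathcal T(z)=z-\eps^2\partial_x^2+W''(\hat u)-1+(1+\theta z-\partial_x^2)^{-1}
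\]
has a nontrivial kernel. Note that $\mathcal T(0)=J''(\hat u)$.

Suppose that $J''(\hat u)\ge0$ and $\theta\le1$. Let $\mathcal T(z)\phi=0$, with $\|\phi\|_{L^2}=1$, $\operatorname{Re}z\ge0$ and $z\ne0$. Denote the unitary Fourier transform by $\mathfrak F$, and put $m=1+\eta^2$. Then
\[
1+\frac{\langle J''(\hat u)\phi,\phi\rangle}z=\int_\R\frac{\theta\,|\mathfrak F\phi(\eta)|^2}{m(m+\theta z)}\,d\eta .
\]
The left side has real part at least $1$, and the right side has modulus less than $1$. So there is no such eigenvalue.

By nondegeneracy, $\ker\Lambda$ is spanned by $(\hat u',\hat v')$. The kernel of the $L^2$ adjoint contains $(\hat u',-\theta\hat v')$. Their product is $\|\hat u'\|^2_{L^2}-\theta\|\hat v'\|^2_{L^2}$, which is positive because $\hat v'=(1-\partial_x^2)^{-1}\hat u'$. Hence $0$ is algebraically simple, and the rest of the spectrum lies in a half plane $\operatorname{Re}z\le-c<0$. For a semilinear parabolic system these two properties imply exponential stability of the family of translates, with asymptotic phase \cite[Sections 5.1 and 5.4]{He}.

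If some $n_i$ is odd, $\mathcal T(0)$ has a negative eigenvalue. For real $z\ge0$ the operator $\mathcal T(z)$ is self-adjoint, with essential spectrum in $[\kappa^2-1,\infty)$. The bottom of its spectrum is continuous in $z$ and positive for large $z$. It therefore vanishes at some $z>0$, and this $z$ is an eigenvalue of $\Lambda$.
\end{proof}

\section{Appendix}

\emph{Normalization.} Let $c=(1+\beta)/3$. The choice of $\gamma$ gives
\[
f(u)-u/\gamma=-u(u-c)(u-2c),\qquad 2\gamma c^2=1+\beta\gamma .
\]
The substitution $u=c(1+\tilde u)$, $v=c(1+\tilde v)/\gamma$, $\tilde x=\sqrt\gamma\,x$, $\tilde t=t/\gamma$ turns \eqref{FN} into \eqref{PDE}. It multiplies the spacings and $1/\omega$ by the same factor.

\emph{Eigenvalues.} The squares of the spatial eigenvalues at $\pm(1,1)$ are the eigenvalues of
\[
\begin{pmatrix}(\kappa^2-1)/\eps^2&1/\eps^2\\-1&1\end{pmatrix}.
\]
The trace $(\kappa^2+\eps^2-1)/\eps^2$ and the determinant $\kappa^2/\eps^2$ are positive. So these eigenvalues are non-real if $|\kappa-\eps|<1$, and positive otherwise. The part $\kappa-1<\eps\le1$ of the saddle-focus range is the one not covered by \cite{CS}. It is nonempty exactly when $\kappa<2$, that is, when $\beta<2-\sqrt3$.

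\emph{Unboundedness of $J$.} Let $\eps\le1-\kappa/2$, which is compatible with $|\kappa-\eps|<1$ when $\kappa<4/3$. For $u=\cos(x\sqrt{\eps^{-1}-1})$ and $w=\eps u'$, the mean value of $L$ is
\[
\tfrac3{64}\kappa^2-\tfrac14(1-\eps)^2<0 .
\]
Inserting many periods of this curve between the two equilibria shows that $\inf J=-\infty$.

\end{document}
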